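# Hilbert space coarsely embeds into ℓ_p: a direct proof in polar coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nowak proved that $\ell_2$ coarsely embeds into $\ell_p$ for every $1\le p<\infty$. We give a short proof from first principles, using a new embedding. It records the length of a vector and finitely many tensor powers of its direction. The proof needs no Gaussian or other positive definite kernel, no embedding of Hilbert space into a sphere, and no theorem about the Mazur map.

## 1. Introduction

A map $f\colon X\to Y$ between metric spaces is a *coarse embedding* if there are nondecreasing functions $\rho_1,\rho_2\colon[0,\infty)\to[0,\infty)$, with $\rho_1(t)\to\infty$, such that
$$\rho_1(d(x,y))\le d(f(x),f(y))\le\rho_2(d(x,y))\qquad(x,y\in X).$$
Scalars are real, and $\|\cdot\|$ without a subscript is the $\ell_2$ norm. We prove Nowak's theorem [N2] in the following explicit form.

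**Theorem 1.** *Let $1\le p<\infty$ and $c=(1-e^{-1/(2p)})^p$. There is a map $\Phi\colon\ell_2\to\ell_p$ such that, whenever $d=\|x-y\|>0$,*
$$c\log_2(d/6)\ \le\ \|\Phi(x)-\Phi(y)\|_p^p\ \le\ d^p+5d+1 .$$
*In particular $\ell_2$, and every metric space that coarsely embeds into $\ell_2$, coarsely embeds into $\ell_p$.*

### Previous proofs

Nowak's proof has three stages.

1. The Dadarlat–Guentner criterion [DG] supplies a sequence of maps from the whole Hilbert space into its unit sphere. It rests on the positive definiteness of the Gaussian kernels $e^{-t\|x-y\|^2}$.
2. Two-sided Hölder estimates for the Mazur map transfer these maps to the sphere of $\ell_p$.
3. The maps are recentred and glued in a convergent infinite direct sum.

The simplest version I know is due to Kraus [Kr, Theorem 3.1]. It treats $1\le p<2$ and also gives a uniform embedding. It imports three results from [BL]: Schoenberg's theorem (Proposition 8.4), the Hilbert space representation of positive definite kernels (Proposition 8.5), and the Mazur map estimates (Theorem 9.1).

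Baudier [B] gives a quantitative version for all $p$, in which stage 1 can be carried out in Fock space. Ostrovskii [O, Theorem 5.1] extends the scheme to more general targets. For $p>2$ there is a different, coordinatewise construction of Albiac and Baudier [AB], which does not cover $p<2$.

### What is new

The theorem is Nowak's; the contribution here is the embedding and its proof. For a nonnegative vector $x$ with $\|x\|\ge1$, the embedding is
$$x\ \longmapsto\ \big(\|x\|,\ f,\ f^{\otimes4},\ f^{\otimes16},\ \dots,\ f^{\otimes4^{\lfloor\log_2\|x\|\rfloor}},\ 0,\ 0,\ \dots\big),\qquad f=\big(x/\|x\|\big)^{2/p},$$
where the power $2/p$ is taken coordinatewise. This simplifies each of the three stages.

- Stage 1 disappears. We only use the direction $x/\|x\|$, which already lies on the sphere.
- The exponent $2/p$ is Mazur's, but his theorem is not needed. For nonnegative vectors, two immediate scalar inequalities suffice, and they handle all $p$ at once.
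- Each point has only finitely many nonzero blocks, so there is no recentring and no convergence to check.

The idea is clearest for $p=1$. Then $f$ is a probability distribution, and $f^{\otimes m}$ is the law of $m$ independent samples from it. With $m$ samples one can distinguish directions at an angle of about $1/\sqrt m$. At radius $r$, unit distance corresponds to angle $1/r$, so we use sample sizes up to $r^2$.

For $p=1$, the lemma below is the classical comparison of total variation with the Hellinger affinity of product measures (see [Ka], [L]). Stacking bounded blocks that detect different scales is also a standard idea [A], [DG].

Section 2 is the complete proof and uses no cited result. Section 3 contains two supplements, which are not needed for Theorem 1.

## 2. Proof of Theorem 1

For a nonnegative unit vector $u\in\ell_2$ and an integer $m\ge1$, define
$$T_mu=\big((u_{i_1}u_{i_2}\cdots u_{i_m})^{2/p}\big)_{(i_1,\dots,i_m)\in\mathbb N^m}.$$
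This is a unit vector of $\ell_p(\mathbb N^m)$, because $\|T_mu\|_p^p=(\sum_i u_i^2)^m=1$.

**Lemma.** *Let $u,v\in\ell_2$ be nonnegative unit vectors, and let $\delta=\|u-v\|$. Then $\|T_mu-T_mv\|_p^p$ is at most $2\sqrt m\,\delta$. If $\sqrt m\,\delta\ge1$, it is at least $c$.*

*Proof.* Let $a=(u_{i_1}\cdots u_{i_m})$ and $b=(v_{i_1}\cdots v_{i_m})$. These are unit vectors of $\ell_2(\mathbb N^m)$, and
$$\langle a,b\rangle=\langle u,v\rangle^m=(1-\delta^2/2)^m .$$
This number lies between $1-m\delta^2/2$ and $e^{-m\delta^2/2}$. In particular, $\|a-b\|^2=2-2\langle a,b\rangle\le m\delta^2$.

For $\alpha,\beta\ge0$ we have
$$|\alpha-\beta|^p\le|\alpha^p-\beta^p|\qquad\text{and}\qquad\alpha\le|\alpha-\beta|+\sqrt{\alpha\beta}.$$
The first holds because $t\mapsto t^p$ is superadditive, and the second because $\min(\alpha,\beta)\le\sqrt{\alpha\beta}$. Apply them with $\alpha=a_w^{2/p}$ and $\beta=b_w^{2/p}$, for each $w\in\mathbb N^m$.

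The first inequality and Cauchy–Schwarz give
$$\|T_mu-T_mv\|_p^p\le\sum_w|a_w^2-b_w^2|\le\|a+b\|\,\|a-b\|\le2\sqrt m\,\delta .$$
The second inequality and the triangle inequality in $\ell_p$ give
$$1\le\|T_mu-T_mv\|_p+\langle a,b\rangle^{1/p}.$$
If $\sqrt m\,\delta\ge1$, the last term is at most $e^{-1/(2p)}$. ∎

**The map.** For nonnegative $x\in\ell_2$, put
$$F(x)=\big(\|x\|,F_0(x),F_1(x),\dots\big),\qquad F_k(x)=\begin{cases}T_{4^k}(x/\|x\|)&\text{if }2^k\le\|x\|,\\ 0&\text{otherwise.}\end{cases}$$
There are countably many coordinates in total, so we may regard $F(x)$ as an element of $\ell_p$.

Let $x\ne y$ be nonnegative. Write $x=ru$ and $y=sv$, where $u,v$ are nonnegative unit vectors and, by symmetry, $r\ge s\ge0$. If $y=0$, take $v=u$. Put $d=\|x-y\|$ and $\delta=\|u-v\|$. The identities $d^2=(r-s)^2+rs\delta^2$ and $x-y=(r-s)u+s(u-v)$ give
$$\max(r-s,\ s\delta)\ \le\ d\ \le\ (r-s)+s\delta. \tag{1}$$
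By the definition of $F$, with $k$ ranging over the nonnegative integers,
$$\|F(x)-F(y)\|_p^p=(r-s)^p+\#\{k:s<2^k\le r\}+\sum_{2^k\le s}\|T_{4^k}u-T_{4^k}v\|_p^p. \tag{2}$$

**Upper bound.** By (1), the first term of (2) is at most $d^p$. The second is at most $d+1$, since $(s,r]$ contains at most $r-s+1$ integers. By the Lemma, the third is at most
$$2\delta\sum_{2^k\le s}2^k\le4s\delta\le4d.$$
So (2) is at most $d^p+5d+1$.

**Lower bound.** We show that (2) is at least $c\log_2(d/4)$. We may assume $d>4$.

If $r-s\ge d/2$, the first term of (2) is at least $d/2$, which suffices.

Otherwise $s\delta\ge d/2$, by (1). The number of integers $k$ with $1/\delta\le2^k\le s$ is then at least
$$\log_2(s\delta)-1\ge\log_2(d/4).$$
They are all nonnegative, since $\delta\le\sqrt2$. By the Lemma, each contributes at least $c$ to the sum in (2).

**Signs.** For arbitrary $x\in\ell_2$, let $Jx=(x_1^+,x_1^-,x_2^+,x_2^-,\dots)$ list the positive and negative parts of its coordinates. Since $|x_i^+-y_i^+|+|x_i^--y_i^-|=|x_i-y_i|$, we have
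$$\|x-y\|/\sqrt2\le\|Jx-Jy\|\le\|x-y\|.$$
As $4\sqrt2<6$, the map $\Phi=F\circ J$ satisfies Theorem 1. ∎

## 3. Supplements

### Nowak's characterization

Nowak deduces the following equivalence from his theorem and from [N1]. We include a full proof.

**Corollary 2.** *Let $X$ be a separable metric space and let $1\le p<2$. The following are equivalent:*

1. *$X$ coarsely embeds into a Hilbert space;*
2. *$X$ coarsely embeds into $\ell_p$;*
3. *$X$ coarsely embeds into $L_p[0,1]$.*

*Proof.* (1)⇒(2). Precompose the embedding with a map that moves each point of $X$ by at most $1$ into a countable dense subset. The result is a coarse embedding with countable range, so we may take the Hilbert space to be $\ell_2$. Now apply Theorem 1.

(2)⇒(3). Disjointly supported unit vectors in $L_p[0,1]$ span an isometric copy of $\ell_p$.

(3)⇒(1). We use a classical formula (see [S] and [MN, Remark 5.10]). A change of variables gives
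$$\int_0^\infty|e^{i\tau\alpha}-1|^2\,\tau^{-1-p}\,d\tau=C_p|\alpha|^p\qquad(\alpha\in\mathbb R),$$
where $0<C_p<\infty$ because $0<p<2$. Hence
$$(\Psi g)(\omega,\tau)=(e^{i\tau g(\omega)}-1)\,\tau^{-(1+p)/2}$$
maps $L_p[0,1]$ into the Hilbert space $L_2([0,1]\times(0,\infty);\mathbb C)$, and $\|\Psi g-\Psi g'\|_2^2=C_p\|g-g'\|_p^p$. ∎

### The later refinements

If the blocks are weighted instead of truncated, the same construction gives a bi-Lipschitz embedding of a power of the Hilbert metric. Below, $\asymp$ means comparable up to positive factors depending only on $p$ and $\theta$.

**Proposition 3.** *Let $1\le p<\infty$ and $0<\theta<q:=\min(1,2/p)$. There is a map $G\colon\ell_2\to\ell_p$ with $\|G(x)-G(y)\|_p\asymp\|x-y\|^\theta$ for all $x,y$.*

This recovers Kraus's simultaneously coarse and uniform embedding [Kr], and Baudier's lower bound $\min(1,2/p)$ for the compression exponent [B]. For $p>2$, even the endpoint $\theta=2/p$ is known [AB].

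*Proof.* In the notation of the Lemma, we first show that
$$\|T_mu-T_mv\|_p\le4\min(1,\sqrt m\,\delta)^q. \tag{3}$$
The left side is at most $2$, so it suffices to bound it by $4\|a-b\|^q$.

For $p\ge2$, this follows from $|a_w^{2/p}-b_w^{2/p}|^p\le|a_w-b_w|^2$. For $p<2$, the mean value theorem gives
$$|a_w^{2/p}-b_w^{2/p}|\le2|a_w-b_w|(a_w+b_w)^{2/p-1}.$$
Hölder's inequality then bounds the left side of (3) by $2\|a-b\|\,\|a+b\|^{2/p-1}\le4\|a-b\|$.

Now use weights as in [A]. For nonnegative unit vectors $u$ and for $r\ge0$, set
$$W(u)=\big(2^{-k\theta}T_{4^k}u\big)_{k\ge0},\qquad h(r)=\big(2^{-k\theta}(e^{i2^kr}-1)\big)_{k\in\mathbb Z}.$$
Complex coordinates are harmless, since complex $\ell_p$ is isomorphic to real $\ell_p$ as a real space.

For $\delta=\|u-v\|>0$, let $j\ge0$ be the integer with $1\le2^j\delta<2$. Summing (3) over $k<j$ and over $k\ge j$ gives two geometric series, which bound $\|W(u)-W(v)\|_p^p$ by a constant times $\delta^{\theta p}$. By the Lemma, the single block $k=j$ gives a matching lower bound. Thus
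$$\|W(u)-W(v)\|_p\asymp\delta^\theta.$$
The same argument, with $j\in\mathbb Z$, gives $\|h(r)-h(s)\|_p\asymp|r-s|^\theta$. Here one uses $|e^{it}-1|\le2\min(1,|t|)^q$ for all $t$, and $|e^{it}-1|\ge2\sin\frac12$ for $1\le|t|<2$.

On nonnegative vectors define $G(ru)=(h(r),\,r^\theta W(u))$. The norm $A=\|W(u)\|_p$ depends only on $p$ and $\theta$. For $r\ge s$, the vectors $r^\theta W(u)-s^\theta W(v)$ and $s^\theta(W(u)-W(v))$ are at distance $A(r^\theta-s^\theta)\le A(r-s)^\theta$. Therefore, by (1),
$$\|G(ru)-G(sv)\|_p\asymp(r-s)^\theta+(s\delta)^\theta\asymp\|ru-sv\|^\theta .$$
Precomposing with $J$ completes the proof. ∎
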